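\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\fr}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Gl}{\mathsf{GL}}
\newcommand{\Sl}{\mathsf{SL}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\Ric}{\mathsf{Ric}}
\DeclareMathOperator{\Ed}{\mathsf{End}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\imm}{\mathsf{Im}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
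\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Minimal connections for $\SO^*(2n)$-type structures]
{Minimal connections and symmetric spaces for $\SO^*(2n)$-type structures:
short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chrysikos,
Gregorovi\v{c} and Winther on the minimal connections of $\SO^*(2n)$- and
$\SO^*(2n)\Sp(1)$-structures, including the normalization conditions and the
torsion modules. The space of torsion tensors has only two $\Sp(1)$-isotypic
components, and the passage from $\SO^*(2n)$ to $\SO^*(2n)\Sp(1)$ depends on
one non-zero number in each of them. We also obtain their list of semisimple
symmetric spaces with an invariant $\SO^*(2n)\Sp(1)$-structure from the first
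Bianchi identity, without root systems or earlier classifications.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns manifolds of dimension $4n$, $n>1$, which carry an almost
hypercomplex structure $H$ or an almost quaternionic structure $Q$, together
with a non-degenerate Hermitian 2-form $\omega$. The pairs $(H,\omega)$ and
$(Q,\omega)$ are called \textsf{almost hypercomplex} and \textsf{almost
quaternionic skew-Hermitian structures}. Their structure groups are $\SO^*(2n)$
and $\SO^*(2n)\Sp(1)$. Chrysikos, Gregorovi\v{c} and Winther \cite{CGW}
constructed adapted connections $\nabla^{H,\omega}$ and $\nabla^{Q,\omega}$ for
them. Their main theorem \cite[Theorem 4.3]{CGW} characterizes each connection
as the unique minimal one for an explicit normalization condition, and
identifies the module in which its torsion lies. We reprove it as
Theorem~\ref{main}.

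The proof in \cite{CGW} quotes the theory of Obata and Oproiu connections
\cite{Ob,Bon,Op,AM} and the vanishing of several first prolongations. Its
delicate part is the quaternionic case. There, four copies of the standard
module are mapped into the torsion space, and they are separated by means of a
$4\times4$ and a $3\times4$ matrix of traces. For the conformal analogue of
these structures, \v{C}ap and Sala\v{c} \cite{CapS} obtain a canonical
connection from Kostant's theorem.

We first split the torsion space under $\Sp(1)$ alone. It has two isotypic
components. The first is isomorphic, through the Spencer differential, to the
space of $\fr{gl}(n,\Hn)$-valued 1-forms, and this settles the hypercomplex
case. Enlarging the structure algebra by $\fr{sp}(1)$ removes one trace from
each component, because $4n+4\neq0$ and $2-4n\neq0$. This settles the
quaternionic case. The vanishing of the prolongations and the existence of the
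Obata and Oproiu connections come out of the argument and are not assumed.

Several ingredients are classical. Sorting torsion by $\Sp(1)$-type goes back to
Salamon \cite{Sal}; see also \cite{Gau}. The tensor $C^\zeta-D^\zeta$ used below
is the usual difference of two Oproiu connections \cite{Op,AM}. The deduction of
the hypercomplex case from Lemma~\ref{split} is the same as in \cite{CGW}. The
gain lies in the quaternionic case, and in the removal of the quoted results.

The other principal result of \cite{CGW}, their Theorem 5.2, lists the
semisimple symmetric spaces with an invariant torsion-free
$\SO^*(2n)\Sp(1)$-structure. It was extracted from the classifications in
\cite{AC,Gre}. Recently Chrysikos and Gregorovi\v{c} \cite{CG} reproved it using
the structure theory of symmetric pairs and extended Dynkin diagrams, and also
treated the non-semisimple case. As in both papers, we compare $\omega$ with the
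Killing form to get a central element $Z$ of the isotropy algebra. We then show
from the Bianchi identity that $Z$ determines the curvature and that $Z^2$ is a
scalar. The three families of Theorem~\ref{symm} correspond to the three kinds
of normal form of $Z$.

The note is organized in four sections. Section~\ref{s1} fixes the linear
algebra, and Section~\ref{s2} decomposes the torsion space. The main theorem is
proved in Section~\ref{s3}. Section~\ref{s4}, which is not needed for it, deals
with symmetric spaces.

\section{Linear skew-Hermitian structures}\label{s1}

\subsection{Endomorphisms}
Let $V$ be a real vector space of dimension $4n$, $n>1$, and let
$H=\{J_1,J_2,J_3\}$ satisfy $J_a^2=J_1J_2J_3=-\id$. Let $Q=\fr{sp}(1)$ be the
span of $H$, and $S(Q)$ the sphere of complex structures in $Q$. Fix a
\textsf{scalar 2-form} $\omega$, that is, a non-degenerate 2-form which is
\textsf{$Q$-Hermitian}: $\omega(Jx,Jy)=\omega(x,y)$ for $J\in S(Q)$. Choose
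bases with $\omega(e_i,e^j)=\delta_i^j$. Then
\begin{equation}\label{dual}
\tr F=\sum_i\omega(Fe_i,e^i)\quad\text{for }F\in\Ed(V),\qquad
\sum_ie_i\otimes e^i=-\sum_ie^i\otimes e_i .
\end{equation}

Let $\fr a=\fr{gl}(n,\Hn)$ be the centralizer of $Q$. Conjugations by $J_1$ and
$J_2$ are commuting involutions of $\Ed(V)$, with joint eigenspaces
\begin{equation}\label{end}
\Ed(V)=\fr a\oplus\fr aJ_1\oplus\fr aJ_2\oplus\fr aJ_3 .
\end{equation}
The last three summands are therefore trace-free, and the projection
$\pi_{1,1}(F)=\frac14(F-\sum_aJ_aFJ_a)$ onto $\fr a$ preserves the trace.

The \textsf{symplectic transpose} is defined by $\omega(F^Tx,y)=-\omega(x,Fy)$.
It is an involution which fixes $Q$ pointwise, commutes with $\pi_{1,1}$ and
changes the sign of the trace. Denote its $(+1)$- and $(-1)$-eigenspaces in
$\fr a$ by $\fr g=\fr{so}^*(2n)$ and $\fr p$, and the trace-free part of $\fr p$
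by $\fr p_0$. Thus
\[
\fr a=\fr g\oplus\fr p=\fr g\oplus\fr p_0\oplus\R\id .
\]
Note that $F\in\fr p$ if and only if $\omega(F\cdot,\cdot)$ is a $Q$-Hermitian
2-form. The stabilizers $\SO^*(2n)$ of $(H,\omega)$ and $\SO^*(2n)\Sp(1)$ of
$(Q,\omega)$ have Lie algebras $\fr g$ and $\fr g\oplus Q$.

\subsection{The $\E\Hh$-formalism}
Write $V_\C=\E\otimes\Hh$, where $\Hh=\C^2$ is the standard $\Sp(1)$-module and
$\E=\C^{2n}$. The form $\omega$ is the product of the area form of $\Hh$ and a
non-degenerate symmetric form on $\E$. Hence $\fr g_\C=\Lambda^2\E$ and
$(\fr p_0)_\C=S^2_0\E$. All modules below are self-dual, and square brackets
denote real forms. We use the Clebsch--Gordan formula
$S^2\Hh\otimes\Hh=S^3\Hh\oplus\Hh$. To name the summands of the torsion we also
use the standard decompositions under the orthogonal group of $\E$,
\begin{equation}\label{pieri}
\E\otimes\Lambda^2\E=\K\oplus\Lambda^3\E\oplus\E,\qquad
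\E\otimes S^2_0\E=\K\oplus\E\oplus S^3_0\E,
\end{equation}
where $\K$ consists of the trace-free tensors of Young type $(2,1)$; see
\cite{FH}. They hold for all $n>1$, and we never need the summands to be
irreducible. Following \cite{CGW}, we label isomorphism classes by
\begin{gather*}
\mc X_1=[\K S^3\Hh],\qquad \mc X_2=[\Lambda^3\E\,S^3\Hh],\qquad
\mc X_3=[\K\Hh],\\
\mc X_4=\mc X_7=[\E\Hh],\qquad \mc X_5=[S^3_0\E\,\Hh],\qquad
\mc X_6=[\E S^3\Hh].
\end{gather*}

\section{The space of torsion tensors}\label{s2}

Put $\mc T=\Lambda^2V^*\otimes V$. For a bilinear map $\alpha:V\times V\to V$ we
write $\alpha_x=\alpha(x,\cdot)$, and $\tr\alpha$ denotes the 1-form
$x\mapsto\tr\alpha_x$. The \textsf{Spencer differential} is the equivariant map
\[
\delta:V^*\otimes\Ed(V)\to\mc T,\qquad
(\delta\alpha)(x,y)=\alpha_xy-\alpha_yx .
\]

\subsection{The two isotypic components}
Since $\Lambda^2(\E\Hh)=S^2\E\oplus\Lambda^2\E\,S^2\Hh$, the only $\Sp(1)$-types
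in $\mc T$ are $\Hh$ and $S^3\Hh$. The isotypic decomposition is
\begin{equation}\label{iso}
\mc T=\mc T_1\oplus\mc T_3,\qquad
\mc T_1\cong[\E\otimes\E\otimes\E\otimes\Hh],\qquad
\mc T_3\cong[\E\otimes\Lambda^2\E\otimes S^3\Hh].
\end{equation}
The normalization conditions of \cite{CGW} involve Bonan's operator \cite{Bon}
\[
(\pi_HT)(x,y)=\frac12T(x,y)+\frac16\sum_a
\big(J_aT(J_ax,y)+J_aT(x,J_ay)-T(J_ax,J_ay)\big).
\]

\begin{lem}\label{split}
\textsf{1)} $\pi_H$ is the projection onto $\mc T_3$ along $\mc T_1$.\\
\textsf{2)} $\delta$ maps $V^*\otimes\fr a$ isomorphically onto $\mc T_1$.
\end{lem}

\begin{proof}
1) The element $J_a\in\fr{sp}(1)$ acts on $\mc T$ by
$(L_aT)(x,y)=J_aT(x,y)-T(J_ax,y)-T(x,J_ay)$. Squaring gives
$-\sum_aL_a^2=3+12\pi_H$. The left side is the Casimir operator, which acts on
$S^k\Hh$ by $k(k+2)$. So it equals $3$ on $\mc T_1$ and $15$ on $\mc T_3$.

2) As $\Sp(1)$ acts trivially on $\fr a$, the image lies in $\mc T_1$. If
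$\delta\alpha=0$, then $\alpha$ is symmetric, so it commutes with $Q$ in both
arguments. Then $J_1J_2\alpha(x,y)=\alpha(J_1x,J_2y)=J_2J_1\alpha(x,y)$, and
$\alpha=0$. Finally, both spaces have dimension $16n^3$.
\end{proof}

\subsection{The contribution of $\fr{sp}(1)$}
For $\zeta\in V^*$ define $C^\zeta\in V^*\otimes\fr a$ and
$D^\zeta\in V^*\otimes Q$ by
\[
C^\zeta_x=\zeta(x)\id+4\pi_{1,1}(\zeta\otimes x),\qquad
D^\zeta_x=\sum_a\zeta(J_ax)J_a .
\]
The expression
\[
C^\zeta_xy-D^\zeta_xy=\zeta(x)y+\zeta(y)x
-\sum_a\big(\zeta(J_ay)J_ax+\zeta(J_ax)J_ay\big)
\]
is symmetric in $x,y$, and $\pi_{1,1}$ preserves traces. Hence
\begin{equation}\label{key1}
\delta D^\zeta=\delta C^\zeta,\qquad \tr C^\zeta=(4n+4)\,\zeta .
\end{equation}
Define also an equivariant map $\tau:\mc T\to V^*\otimes Q$ and a submodule
$\mc T_3^0$ by
\[
\tau(T)_x=\sum_a\tr(J_aT_x)J_a,\qquad \mc T_3^0=\mc T_3\cap\ker\tau .
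\]

\begin{prop}\label{compl}
The map $\delta$ is injective on $V^*\otimes(\fr g\oplus Q\oplus\fr p_0)$, and
the image is a complement of $\mc T_3^0$ in $\mc T$. Moreover,
$\mc T_3\cong\mc T_3^0\oplus\mc X_6$.
\end{prop}

\begin{proof}
The equivariant map $V^*\otimes Q\to V^*$,
$\sum_a\beta_a\otimes J_a\mapsto\sum_a\beta_a\circ J_a$, sends $D^\zeta$ to
$-3\zeta$. So $V^*\otimes Q=\mc Q_1\oplus\mc Q_3$, where
$\mc Q_1=\{D^\zeta:\zeta\in V^*\}$ and $\mc Q_3$ is the kernel of this map. By
Clebsch--Gordan, $\mc Q_3\cong[\E S^3\Hh]=\mc X_6$.

By the second formula in \eqref{key1}, the tensors $C^\zeta$ form a complement
of $V^*\otimes(\fr g\oplus\fr p_0)$ in $V^*\otimes\fr a$. By the first formula
and Lemma~\ref{split}, $\delta$ therefore maps
$\big(V^*\otimes(\fr g\oplus\fr p_0)\big)\oplus\mc Q_1$ isomorphically onto
$\mc T_1$.

By equivariance, $\delta\mc Q_3\subset\mc T_3$ and
$\tau\mc T_3\subset\mc Q_3$. For $\beta=\sum_a\beta_a\otimes J_a\in\mc Q_3$, the
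relation $J_bJ_a=-J_aJ_b-2\delta_{ab}\id$ gives
\[
\tr\big(J_b(\delta\beta)_x\big)=-4n\beta_b(x)-\sum_a\beta_a(J_bJ_ax)
=(2-4n)\beta_b(x).
\]
Thus $\tau\circ\delta=(2-4n)\id$ on $\mc Q_3$. So $\delta$ is injective on
$\mc Q_3$, and $\mc T_3=\delta\mc Q_3\oplus\mc T_3^0$.
\end{proof}

\section{Minimality of the adapted connections}\label{s3}

\subsection{The normalization conditions}
For a bilinear map $\alpha:V\times V\to V$ and $J\in S(Q)$ put
\begin{gather*}
\Tr_1(\alpha)(x)=\tr(y\mapsto\alpha_yx),\qquad
\Tr_3(\alpha)(x)=\tr(y\mapsto\alpha_y^Tx),\\
\Tr_4^J(\alpha)(x)=\tr(J\alpha_{Jx}).
\end{gather*}
The trace called $\Tr_2(\alpha)$ in \cite{CGW} is our $\tr\alpha$.

\begin{defi}[\cite{CGW}]
Set $\mc D_H=\imm(\pi_H)\oplus\delta(V^*\otimes\fr p)$. Let $\mc D_Q$ be the
subspace of $\mc D_H$ on which $2\Tr_1+\Tr_3$ and $\Tr_1-\Tr_4^J$ vanish, for
all $J\in S(Q)$.
\end{defi}

\begin{rem}
In \cite{CGW} the third trace is printed as $\Tr(A_X^T)$. Read literally, this
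would just be $-\Tr_2$. The values computed in \cite[Lemma 3.11]{CGW} show that
the contraction above is the one meant.
\end{rem}

\begin{lem}\label{DQ}
$\mc D_Q=\mc T_3^0\oplus\delta(V^*\otimes\fr p_0)$.
\end{lem}

\begin{proof}
Let $T=T'+\delta\alpha$ with $T'\in\mc T_3$ and $\alpha\in V^*\otimes\fr p$, and
put $t=\Tr_1(\alpha)$. The maps $\Tr_1,\Tr_3$ are $\Sp(1)$-equivariant with
values in $V^*$, so they annihilate $T'$. Furthermore,
\[
\Tr_1(\delta\alpha)=t-\tr\alpha,\qquad
\Tr_3(\delta\alpha)=2\Tr_3(\alpha)=-2t,\qquad
\Tr_4^J(\delta\alpha)=t .
\]
The first formula is immediate. The second follows from $\alpha_y^T=-\alpha_y$
and from \eqref{dual}, by which
$\Tr_3(\gamma)(x)=-\omega\big(x,\sum_i\gamma(e_i,e^i)\big)$ for every bilinear
$\gamma$. The third follows from $\tr(J\alpha_{Jx})=0$ and
$-J\alpha_yJ=\alpha_y$. Therefore
\[
(2\Tr_1+\Tr_3)(T)=-2\tr\alpha,\qquad
(\Tr_1-\Tr_4^J)(T)=-\tr\alpha-\Tr_4^J(T').
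\]
These vanish for all $J$ exactly when $\tr\alpha=0$ and $\tau(T')=0$.
\end{proof}

\subsection{The connections}
Now let $M$ carry a structure $(H,\omega)$ or $(Q,\omega)$. The spaces
$\fr a,\fr g,\fr p,\mc T_3,\dots$ do not depend on the basis $H$ of $Q$. So they
define vector bundles on $M$, which we denote by the same symbols. A connection
is \textsf{adapted} if it preserves the structure. Adding an endomorphism-valued
1-form $\alpha$ to a connection adds $\delta\alpha$ to its torsion.

The \textsf{Obata connection} $\nabla^H$ is the connection which preserves $H$
and has torsion $T^H\in\imm(\pi_H)=\mc T_3$. An \textsf{Oproiu connection}
$\nabla^Q$ is one which preserves $Q$ and has torsion $T^Q\in\mc T_3^0$. The
connections preserving $H$, respectively $Q$, form a non-empty affine space over
the 1-forms with values in $\fr a$, respectively $\fr a\oplus Q$. Hence
$\nabla^H$ exists and is unique by Lemma~\ref{split}, and Oproiu connections
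exist by Proposition~\ref{compl}.

For $\nabla=\nabla^H$ or $\nabla=\nabla^Q$ define $A$ by
$\omega(A_X\cdot,\cdot)=\frac12\nabla_X\omega$. Since $\nabla$ preserves the
bundle of $Q$-Hermitian 2-forms, $A$ has values in $\fr p$. It follows that
$\nabla_X\omega=\omega(A_X\cdot,\cdot)+\omega(\cdot,A_X\cdot)$, and that
$\nabla+A$ is adapted. Write $C^\zeta=C^\zeta_{\fr g}+C^\zeta_{\fr p}$ according
to $\fr a=\fr g\oplus\fr p$, and set
\begin{equation}\label{conn}
\nabla^{H,\omega}=\nabla^H+A,\qquad
\nabla^{Q,\omega}=\nabla^Q+A+C^\zeta_{\fr g}-D^\zeta,\quad
\text{where }\zeta=\frac{\tr A}{4n+4}.
\end{equation}
The second connection is adapted too, since $C^\zeta_{\fr g}-D^\zeta$ has values
in $\fr g\oplus Q$.

\begin{rem}
These are the connections of \cite[Theorems 3.8 and 3.12]{CGW}. There the last
term is written $\sum_a\zeta_4\circ J_a\otimes J_a$ with $\zeta_4=-\zeta$. The
term before it is $\pi_S(\omega\otimes Z_3)$, defined as the $\fr g$-part of
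$\pi_{1,1}(\omega(X,\cdot)\otimes Z_3)$, where $\omega(Z_3,\cdot)=4\zeta$. This
equals the $\fr g$-part of $C^\zeta_X$, because
$(\omega(X,\cdot)\otimes Z_3)^T=4\zeta\otimes X$. If $\nabla^Q$ is
\textsf{unimodular}, that is, preserves $\omega^{2n}$, then $\tr A=0$ because
$\nabla^Q+A$ also preserves $\omega^{2n}$. In that case
$\nabla^{Q,\omega}=\nabla^Q+A$.
\end{rem}

\subsection{The main theorem}
For a structure with Lie algebra $\fr h$, a \textsf{normalization condition} is
an invariant complement $\mc D$ of $\delta(V^*\otimes\fr h)$ in $\mc T$. An
adapted connection is \textsf{minimal} for $\mc D$ if its torsion lies in
$\mc D$.

\begin{theorem}[{\cite[Theorem 4.3]{CGW}}]\label{main}
\textsf{1)} $\mc D_H$ is a normalization condition for $\fr{so}^*(2n)$, and
$\nabla^{H,\omega}$ is the unique connection adapted to $(H,\omega)$ with
torsion in $\mc D_H$. Under $\SO^*(2n)\Sp(1)$ and under $\SO^*(2n)$,
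respectively,
\begin{align*}
\mc D_H&\cong(\mc X_1\oplus\mc X_2\oplus\mc X_6)\oplus
(\mc X_3\oplus\mc X_4\oplus\mc X_5\oplus\mc X_7),\\
\mc D_H&\cong(2\Lambda^3\E\oplus2\K\oplus2\E)\oplus(\K\oplus2\E\oplus S^3_0\E).
\end{align*}
\textsf{2)} $\mc D_Q$ is a normalization condition for
$\fr{so}^*(2n)\oplus\fr{sp}(1)$, and $\nabla^{Q,\omega}$ is the unique
connection adapted to $(Q,\omega)$ with torsion in $\mc D_Q$. In particular, it
does not depend on the choice of $\nabla^Q$. Under $\SO^*(2n)\Sp(1)$,
\[
\mc D_Q\cong[\K S^3\Hh]\oplus[\Lambda^3\E\,S^3\Hh]\oplus[\K\Hh]\oplus[\E\Hh]
\oplus[S^3_0\E\,\Hh].
\]
\end{theorem}

\begin{proof}
Both subspaces are invariant. By Lemma~\ref{split} in the first case, and by
Proposition~\ref{compl} and Lemma~\ref{DQ} in the second,
\[
\mc T=\delta(V^*\otimes\fr g)\oplus\mc D_H,\qquad
\mc T=\delta\big(V^*\otimes(\fr g\oplus Q)\big)\oplus\mc D_Q ,
\]
and $\delta$ is injective on $V^*\otimes(\fr g\oplus Q)$. If two minimal
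connections differ by $\alpha$, then $\delta\alpha$ lies in both summands of the
relevant decomposition. So $\alpha=0$, which proves uniqueness.

The torsion of $\nabla^{H,\omega}$ is $T^H+\delta A\in\mc D_H$. By \eqref{key1}
and \eqref{conn}, the torsion of $\nabla^{Q,\omega}$ is
$T^Q+\delta(A-C^\zeta_{\fr p})$, and
$\tr(A-C^\zeta_{\fr p})=\tr A-(4n+4)\zeta=0$. So this torsion lies in $\mc D_Q$,
by Lemma~\ref{DQ}.

Finally, \eqref{pieri} and \eqref{iso} give
\[
\mc T_3\cong\mc X_1\oplus\mc X_2\oplus\mc X_6,\qquad
V^*\otimes\fr p_0\cong\mc X_3\oplus\mc X_4\oplus\mc X_5,\qquad
V^*\otimes\R\id\cong\mc X_7,
\]
and then $\mc T_3^0\cong\mc X_1\oplus\mc X_2$ by Proposition~\ref{compl}. As
$\delta$ is injective on $V^*\otimes\fr p$, this proves the decompositions under
$\SO^*(2n)\Sp(1)$. On restriction to $\SO^*(2n)$, the modules $[W\Hh]$ and
$[WS^3\Hh]$ become $W$ and $2W$, viewed as real modules.
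\end{proof}

\section{Torsion-free structures on symmetric spaces}\label{s4}

\subsection{Curvature tensors}
By a \textsf{curvature tensor} we mean a linear map
$R:\Lambda^2V\to\fr g\oplus Q$ which satisfies the Bianchi identity
$R(x,y)z+R(y,z)x+R(z,x)y=0$. We write its $Q$-component as $\sum_a\rho_aJ_a$ and
put $\Ric(x,y)=\tr(z\mapsto R(z,x)y)$.

These tensors are completely known \cite{MS,CahS,CCG}, and so is the fact that
the $\fr g$-valued ones vanish \cite{Bry}. We need only the next lemma, and we
prove it directly. Part 2) adapts the classical proof that quaternionic K\"ahler
manifolds are Einstein; see \cite{Ish} and \cite[Chapter 14]{Bes}.

\begin{lem}\label{curv}
Let $R$ be a curvature tensor. Put $Z=\frac12\sum_iR(e_i,e^i)$ and write
$Z=Z_0+\sum_az_aJ_a$ with $Z_0\in\fr g$. Then:\\
\textsf{1)} $\Ric(x,y)=\omega(Zx,y)$.\\
\textsf{2)} $\rho_a=\frac{1}{2n+4}\,\theta_a+\frac{z_a}{2n}\,\omega$, where
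$\theta_a(x,y)=\omega(Z_0x,J_ay)$.\\
\textsf{3)} $R$ is determined by $Z$.
\end{lem}

\begin{proof}
1) For $F\in\fr g\oplus Q$ the form $\omega(F\cdot,\cdot)$ is symmetric. So
\eqref{dual} gives $\Ric(x,y)=\sum_i\omega(R(e_i,x)e^i,y)$. The Bianchi identity
for $(e_i,e^i,x)$, summed over $i$, gives $\sum_iR(e_i,x)e^i=Zx$, again by
\eqref{dual}.

2) Let $(a,b,c)$ be a cyclic permutation of $(1,2,3)$. From
$J_aR=RJ_a+2\rho_bJ_c-2\rho_cJ_b$ we get
\[
\tr\big(z\mapsto J_aR(z,x)y\big)=\Ric(x,J_ay)-2\rho_b(x,J_cy)+2\rho_c(x,J_by).
\]
Also $\tr(J_aR(x,y))=-4n\rho_a(x,y)$. Apply $J_a$ to the Bianchi identity and
take the trace over $z$. With the notation
$(\partial_af)(x,y)=f(J_ax,y)+f(x,J_ay)$, the result is
\begin{equation}\label{system}
\big(4n\rho_a-2\partial_b\rho_c+2\partial_c\rho_b\big)(x,y)
=\Ric(x,J_ay)-\Ric(y,J_ax).
\end{equation}
The $\theta_a$ are 2-forms, and by 1) the right side equals
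$(2\theta_a+2z_a\omega)(x,y)$. Since $\partial_a\omega=0$ and
$\partial_c\theta_b=-\partial_b\theta_c=2\theta_a$, the forms in the statement
solve \eqref{system}.

It remains to show that a triple of 2-forms with
$2n\rho_a=\partial_b\rho_c-\partial_c\rho_b$ vanishes. Put
\[
s_a(x,y)=\rho_a(x,J_ay),\qquad s=s_1+s_2+s_3,\qquad
(\sigma_af)(x,y)=f(J_ay,J_ax).
\]
Evaluating the equation on $(x,J_ay)$ gives $2ns_a=-(1+\sigma_a)(s_b+s_c)$. As
$\sigma_as_a=s_a$, this reads
\[
(2n-2)s_a=-(1+\sigma_a)s .
\]
Summing over $a$ yields $(2n+1)s=-\sum_a\sigma_as$. The $\sigma_a$ are
isometries for the norm induced by an $\Sp(1)$-invariant inner product on $V$,
and $2n+1>3$. Hence $s=0$, and then each $s_a=0$.

3) By linearity, suppose that $Z=0$. By 2), $R$ has values in $\fr g$. So it
commutes with $J_1$ and is skew for both of the non-degenerate symmetric forms
$g_a=\omega(\cdot,J_a\cdot)$, $a=1,2$. The usual pair symmetry of metric
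curvature tensors gives
\[
g_a\big(R(J_1x,J_1y)z,w\big)=g_a\big(J_1R(z,w)x,J_1y\big)
=\pm g_a\big(R(z,w)x,y\big)=\pm g_a\big(R(x,y)z,w\big).
\]
The sign is $+$ for $a=1$ and $-$ for $a=2$. Thus $R=0$.
\end{proof}

\subsection{Semisimple symmetric spaces}
Let $K/L$ be a symmetric space, with $K$ connected, semisimple and acting almost
effectively. Let $\fr k=\fr l\oplus V$ be its canonical decomposition. We use
the following standard facts; see \cite[Chapter XI]{KN}. The algebra
$\fr l=[V,V]$ acts faithfully on $V$. The canonical connection is torsion-free
and preserves every invariant structure. Its curvature is
$R(x,y)=-\ad[x,y]|_V$, and its Ricci tensor is the non-degenerate form
$-\frac12B|_V$, where $B$ is the Killing form. In particular, $R$ determines
$\fr k=\fr l\oplus V$, and hence $K/L$ up to covering.

\begin{theorem}[{\cite[Theorem 5.2]{CGW}}]\label{symm}
A symmetric space $K/L$ of dimension $4n>4$, with $K$ semisimple, has an
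invariant torsion-free structure $(Q,\omega)$ only if it is, up to covering, one
of the following:
\begin{enumerate}
\item[\textsf{(a)}] $\SO^*(2n+2)/\SO^*(2n)\Un(1)$;
\item[\textsf{(b)}] $\SU(2+p,q)/\SU(2)\SU(p,q)\Un(1)$, with $p+q=n$;
\item[\textsf{(c)}] $\Sl(m+1,\Hn)/\Gl(1,\Hn)\Sl(m,\Hn)$, with $2m=n$.
\end{enumerate}
Each of these spaces has such a structure, and $\nabla^{Q,\omega}$ is its
canonical connection.
\end{theorem}

\begin{proof}
For any invariant pair $(Q,\omega)$, the canonical connection is adapted and
torsion-free. So it equals $\nabla^{Q,\omega}$ by Theorem~\ref{main}. Moreover
$\fr l\subset\fr g\oplus Q$, so Lemma~\ref{curv} applies. The element $Z$ lies
in $\fr l$ by its definition. By part 1) of the lemma, it is invertible and
commutes with $\fr l$.

\smallskip
\noindent\emph{Step 1: $Z$ lies in $Q$ or in $\fr g$, and $Z^2$ is a scalar.}
If $Z\notin\fr g$, choose the basis $H$ so that $z_1\neq0=z_2=z_3$. The
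$Q$-component of $[Z,R(x,y)]=0$ gives $\rho_2=0$. So $Z_0=0$ by
Lemma~\ref{curv}, and $Z=z_1J_1$.

Now let $Z\in\fr g$. Since $Z$ is central in $\fr l$, the Jacobi identity gives
$R(Zx,y)=-R(x,Zy)$. We use this, and the Bianchi identity first for $(Zx,Zy,z)$
and then for $(x,y,Zz)$:
\begin{align*}
R(Z^2x,y)z&=-R(Zx,Zy)z=Z\big(R(Zy,z)x+R(z,Zx)y\big)\\
&=-Z\big(R(y,Zz)x+R(Zz,x)y\big)=Z^2R(x,y)z .
\end{align*}
The $\fr aJ_1$-components in \eqref{end} give
$\rho_1(Z^2x,y)\id=\rho_1(x,y)Z^2$. By Lemma~\ref{curv} we have $\rho_1\neq0$,
so $Z^2$ is a scalar.

\smallskip
\noindent\emph{Step 2: normal forms.}
Rescale $\omega$ so that $Z^2=\pm\id$; this does not change $R$. By part 3) of
Lemma~\ref{curv}, the isomorphism class of $(V,Q,\omega,Z)$ determines $K/L$ up
to covering. There are three cases.

(a) $Z\in Q$. Choose $H$ with $J_1=Z$. All triples $(V,H,\omega)$ of dimension
$4n$ are isomorphic, because $\omega$ is the real part of a non-degenerate
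skew-Hermitian form on $\Hn^n$, and all such forms are equivalent
\cite[Chapter 2]{Har}. So there is one class.

(b) $Z\in\fr g$ and $Z^2=-\id$. The commuting complex structures $Z$ and $J_1$
are skew for $\Ric$, and so is $J_2$. Hence $V=W\oplus J_2W$ orthogonally, where
$W=\ker(Z-J_1)$ and $J_2W=\ker(Z+J_1)$. The quadruple is recovered from the
pseudo-Hermitian space $(W,J_1,\Ric)$. So it is determined by the signature
$(4p,4q)$ of $\Ric$ on $V$, where $p+q=n$.

(c) $Z\in\fr g$ and $Z^2=\id$. The eigenspaces $V_\pm$ of $Z$ are $Q$-invariant
and $\omega$-isotropic. So $\omega$ identifies $V_-$ with the $\Sp(1)$-module
$V_+^*$, and the quadruple is recovered from $V_+\cong\Hn^m$. Thus $n=2m$, and
there is one class.

\smallskip
\noindent\emph{Step 3: the listed spaces realize all classes.}
For the space (a), let $\SO^*(2n+2)$ be the group of the form $x^*jy$ on
$\Hn^{n+1}$. Then $V=\Hn^n$, and $L$ acts by $x\mapsto gxu^{-1}$, with
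$g\in\SO^*(2n)$ and $u\in\exp(\R j)$. This action preserves
$\omega(x,y)=\operatorname{Re}(x^*jy)$ and the space $Q$ of right
multiplications by imaginary quaternions, for which $\omega$ is scalar. The
centre $\R j$ of $\fr l$ lies in $Q$, so $Z\in Q$.

For the spaces (b) and (c) we have $V=\Hom_\C(\C^2,\C^{p,q})$ and
$V=\Hn^m\oplus(\Hn^m)^*$, respectively. In both cases the ideal $\fr{sp}(1)$ of
$\fr l$ coming from the first factor acts on $V$ as a quaternionic structure
$Q$. The centre of $\fr l$ contains an element $Z'$ which acts by $i$ in case
(b), and by $\pm1$ on the two summands in case (c). The form
$\omega=\Ric((Z')^{-1}\cdot,\cdot)$ is skew, non-degenerate and $L$-invariant.
In particular it is $\Sp(1)$-invariant, hence scalar, and $Z=Z'\in\fr g$.
Finally, in case (b) the form $\Ric=-\frac12B|_V$ is positive on
$\Hom_\C(\C^2,\C^p)$ and negative on $\Hom_\C(\C^2,\C^q)$. So every signature
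$(4p,4q)$ occurs.
\end{proof}

\end{document}
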